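# Dense finite subgraphs from large end degrees: a proof by deletion

Claude

*Autonomous unpublished manuscript*

> Diestel proved that a locally finite graph with large vertex degrees has a finite subgraph of large minimum or average degree if its ends are surrounded by nested regions of large out-degree. This applies in particular if it has only countably many ends, all of large limit degree. We give short proofs of these results that use no topology. For minimum degree it suffices to delete the interiors of all the regions avoiding some fixed vertex, and to take any component of what is left.

## Introduction

Large degrees force large complete minors in finite graphs. In infinite graphs they do not, as trees show, so one looks for an additional condition at the ends. Stein [4] found such a condition, large *relative end degree*, which together with large vertex degrees gives a locally finite graph a dense finite subgraph.

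Diestel [1] asked for less: that each end be approached by *some* sequence of regions whose boundary vertices keep large degree when the rest of the region is removed. He showed that this is enough if the regions are nested, or if there are only countably many ends, but not in general.

His proof for nested regions, the simplest earlier one we know, takes place in the Freudenthal compactification $|G|$. It uses compactness to cover the ends by finitely many regions, makes these disjoint, and uses compactness again to show that only a finite part of $G$ lies outside them.

For minimum degree, none of these steps is needed. Fix a vertex, and delete the interiors of *all* the given regions that avoid it. No ray survives, so the remaining components are finite. And since the regions are nested, all the neighbours that a surviving vertex loses are lost to a single region, so its degree stays large.

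For average degree we must also keep each boundary in one piece. Here we follow [1] in counting degrees over finitely many disjoint regions. We obtain these regions and the finiteness of the remainder in one step, by making the deletion in an arbitrary spanning tree. This is a variant of a standard argument with König's lemma, and it replaces the space $|G|$, the theorem that $|G|$ is compact, and both uses of that theorem.

Deleting interiors to obtain a rayless graph is an idea of Stein and Zamora [5]. They treat countably many ends, in graphs that need not be locally finite, and cut off one end at a time by a recursion that keeps the regions disjoint. Our observation is that nested regions can all be cut off at once, however many ends there are.

Section 1 contains the definitions and the statements of Diestel's theorems. The positive results are proved in Section 2. Section 3, which is independent of it, gives a simple example for the negative result.

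Our terminology is that of [2], and all graphs are locally finite. The only result we quote is König's lemma [3], in the form that *every infinite connected locally finite graph contains a ray*.

## 1. Regions, end degrees, and the theorems

The *boundary* $V^+(C)$ of an induced subgraph $C$ of $G$ consists of the vertices of $C$ that have a neighbour outside $C$. Its other vertices form its *interior* $C^\circ$. Thus all neighbours of a vertex in $C^\circ$ lie in $C$, and $C\subseteq D$ implies $C^\circ\subseteq D^\circ$.

We call $C$ a *region* if it is connected and its boundary is finite. Its neighbourhood $N(C)$ is then finite too. The *out-degree* of a vertex $u\in V^+(C)$ is its degree in $G-C^\circ$ or, equivalently, in $G[V^+(C)\cup N(C)]$. We write $\delta_G^+(C)$ for the minimum of these out-degrees and $d_G^+(C)$ for their mean.

For a non-empty finite set $X$ of vertices, $d_G(X)$ is the mean of their degrees in $G$. A statement holds for all *large enough* finite $X$ if it holds for all finite supersets of some finite set. This includes the case that it holds whenever $|X|$ is large.

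An end *lives in* a region if its rays have tails there. A set $\mathcal C$ of regions *surrounds the ends* of $G$ if, for every finite $S\subseteq V(G)$, every end lives in a member of $\mathcal C$ that avoids $S$. It is *nested* if any two members that meet are comparable under inclusion.

The main theorem is Theorem 4 of [1].

**Theorem 1 (Diestel).** *Let $\mathcal C$ be a nested set of regions that surrounds the ends of a locally finite infinite graph $G$. Let $k\in\mathbb N$ and $q\in\mathbb Q$.*

*(i) Suppose that $\delta(G)\ge k$, and that $\delta_G^+(C)\ge k$ for all $C\in\mathcal C$. Then some finite subgraph of $G$ has minimum degree at least $k$.*

*(ii) Suppose that $G$ has an end, that $d_G(X)\ge q$ for all large enough finite $X$, and that $d_G^+(C)>q$ for all $C\in\mathcal C$. Then some finite subgraph of $G$ has average degree greater than $q$.*

In [1] the set $\mathcal C$ is assumed to define a basis of $|G|$. Such a set surrounds the ends: apply the basis property to the neighbourhood of an end given by the component of $G-S$ in which it lives.

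The existence of an end in (ii) is automatic if $G$ is connected, and is tacit in [1]. It cannot be omitted, as one sees from infinitely many disjoint triangles with $q=2$ and $\mathcal C=\emptyset$.

A *defining sequence* of an end $\omega$ is a strictly decreasing sequence of regions $C_n$, with empty intersection, in all of which $\omega$ lives. The *limit degrees* of $\omega$ are

$$\delta^+(\omega)=\sup\ \lim_{n\to\infty}\delta_G^+(C_n)\qquad\text{and}\qquad d^+(\omega)=\sup\ \lim_{n\to\infty}d_G^+(C_n).$$

Each supremum ranges over the defining sequences for which the limit exists, possibly as $\infty$. The next result is Corollary 5 of [1], which contains Theorem 2 of that paper.

**Theorem 2 (Diestel).** *Let $G$ be a locally finite infinite graph whose set of ends is countable. Let $k\in\mathbb N$ and $q\in\mathbb Q$.*

*(i) Suppose that $\delta(G)\ge k$, and that $\delta^+(\omega)\ge k$ for all ends $\omega$. Then some finite subgraph of $G$ has minimum degree at least $k$.*

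*(ii) Suppose that $G$ has an end, that $d_G(X)\ge q$ for all large enough finite $X$, and that $d^+(\omega)>q$ for all ends $\omega$. Then some finite subgraph of $G$ has average degree greater than $q$.*

Countability is needed here even if the regions have connected complements. For minimum degree this is Theorem 3 of [1]. For average degree it is suggested there without proof.

**Theorem 3.** *For every $k\ge1$ there is a locally finite graph $G$ with $\delta(G)\ge k$ in which every end has a defining sequence of regions with connected complements and minimum out-degree at least $k$, while every non-empty finite subgraph has minimum degree at most $2$ and average degree less than $4$.*

## 2. Positive results by deletion

We restate Theorem 1 with just the hypotheses that its proof uses. A similar weakening, for disjoint regions, is mentioned in [1].

**Theorem 1′.** *Let $S$ be a non-empty finite set of vertices in a locally finite graph $G$. Let $\mathcal C$ be a nested set of regions, all avoiding $S$, such that every ray has a tail in one of them.*

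*(i) Suppose that $\delta(G)\ge k$, and that $\delta_G^+(C)\ge k$ for all $C\in\mathcal C$. Then some finite subgraph of $G$ has minimum degree at least $k$.*

*(ii) Suppose that $S$ meets an infinite component of $G$, that $d_G(X)\ge q$ for all finite $X\supseteq S$, and that $d_G^+(C)>q$ for all $C\in\mathcal C$. Then some finite subgraph of $G$ has average degree greater than $q$.*

**Proof.** (i) The graph

$$H:=G-\bigcup_{C\in\mathcal C}C^\circ$$

contains $S$. It has only finitely many vertices in each $C\in\mathcal C$, so it contains no ray, and its components are finite. It therefore suffices to show that $d_H(u)\ge k$ for every vertex $u$ of $H$.

This is clear if no neighbour of $u$ was deleted. Otherwise, choose for each deleted neighbour a member of $\mathcal C$ that has it in its interior. These finitely many regions all contain $u$, so they form a chain. Let $C$ be the largest. Then $C^\circ$ contains every deleted neighbour of $u$, and $u\in V^+(C)$. Hence

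$$d_H(u)=d_{G-C^\circ}(u)\ge k.$$

(ii) Discard the components of $G$ that avoid $S$, together with the regions in them. Choose a rooted spanning tree in each of the finitely many other components, and let $T$ be the union of these trees. The *branch* at a vertex $t$ is the subtree formed by $t$ and all the vertices above it.

Delete from $T$ every branch that lies in a member of $\mathcal C$. What remains is a down-closed subforest $T'$. If a vertex $t$ of some $C\in\mathcal C$ survives, then its branch leaves $C$, so $t$ lies below one of the finitely many vertices of $N(C)$. Thus $T'$ has only finitely many vertices in each $C\in\mathcal C$. It therefore contains no ray, and is finite.

Now $T-T'$ consists of finitely many branches. Choose for each a member of $\mathcal C$ containing it, and let $C_1,\dots,C_n$ be the distinct maximal regions among those chosen. They are disjoint because $\mathcal C$ is nested, and $n\ge1$ because $T$ is infinite. Their boundaries are non-empty, since they avoid $S$ while every component meets $S$. The set $X$ of vertices outside them lies in $T'$, so it is finite, and it contains $S$.

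Let $H:=G-(C_1^\circ\cup\dots\cup C_n^\circ)$. Its vertex set is the disjoint union of $X$ and the sets $V^+(C_i)$. As $C_i^\circ$ has no neighbour outside $C_i$, the vertices in $X$ keep their degrees, and those in $V^+(C_i)$ have their out-degrees. So

$$\sum_{u\in H}d_H(u)\;=\;d_G(X)\,|X|+\sum_{i=1}^n d_G^+(C_i)\,|V^+(C_i)|\;>\;q\,|H|.\qquad\square$$

**Proof of Theorems 1 and 2.** For (i), let $S$ consist of any one vertex. For (ii), let $S$ be a finite set that meets an infinite component and is such that $d_G(X)\ge q$ for all finite $X\supseteq S$. Theorem 1 follows by applying Theorem 1′ to the members of $\mathcal C$ that avoid $S$.

For Theorem 2 we choose nested regions much as in [1], except that one region per end is enough. List the ends as $\omega_1,\omega_2,\dots$. Each has a defining sequence whose regions eventually satisfy $\delta_G^+\ge k$ in case (i), or $d_G^+>q$ in case (ii). These regions also eventually avoid any given finite set. So we can choose in turn, for each $n$, such a region $C_n$ in which $\omega_n$ lives and which avoids

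$$S\cup V^+(C_1)\cup\dots\cup V^+(C_{n-1}).$$

Being connected, $C_n$ lies inside every earlier $C_i$ that it meets. Hence the $C_n$ are nested, and Theorem 1′ applies. $\square$

## 3. A counterexample built from triples

The graph below resembles an example of Stein and Zamora [5, Section 2.2], who also attach triples of vertices to pairs in a tree-like pattern. We use all three pairs of each triple, so that both boundary vertices of our regions get large out-degree.

**Proof of Theorem 3.** We build $G$ in levels, each a disjoint union of triples of vertices. A *pair* is a 2-element subset of one of these triples. Level $0$ is a single triple. For every pair $p$ in level $n$, put $k$ new triples in level $n+1$ and join each of their vertices to both vertices of $p$, its *parents*. There are no other edges.

Every vertex has $6k$ neighbours in the level above it and at most two in the level below. In a finite subgraph $F\ne\emptyset$, a highest vertex therefore has degree at most $2$. Counting each edge at its upper endvertex, and noting that a lowest vertex contributes nothing, we see that $F$ has fewer than $2|F|$ edges. Its average degree is thus less than $4$.

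For a pair $p$ in level at least $2$, let $U_p$ be the union of the triples created for $p$, those created for pairs in these triples, and so on. Then $N(U_p)=p$, and $C_p:=G[p\cup U_p]$ is a region with boundary $p$. Each vertex of $p$ has out-degree $3k+2$: it is adjacent to its parents, and to the $3k$ vertices created for the other pair containing it.

The graph $G-C_p$ is connected. Indeed, it contains levels $0$ and $1$, which together induce a connected graph. The parents of any of its other vertices form a pair that differs from $p$ and avoids $U_p$, so at least one of them lies in $G-C_p$.

Finally, let $R$ be a ray and $n\ge2$. The sets $U_p$ with $p$ in level $n$ partition the vertices above that level, and there are no edges between them. As the levels are finite, $R$ has a tail in exactly one of these sets, $U_{p_n}$ say. Then $p_{n+1}\subseteq U_{p_n}$, and $C_{p_n}$ avoids the levels below $n$. So $C_{p_2}\supsetneq C_{p_3}\supsetneq\dots$ is a defining sequence for the end of $R$. $\square$

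Diestel [1] asks when a set of regions defining a basis of $|G|$ has a nested subset that still does so. For forcing minimum degree, less will do. The regions compared in the proof of Theorem 1′(i) all have $u$ in their boundary. Hence Theorem 1(i) remains true if we assume only that *any two members of $\mathcal C$ with a common boundary vertex are comparable*. In the example above, this condition fails for $C_p$ and $C_{p'}$ whenever $p$ and $p'$ are distinct pairs in the same triple.

## References

[1] R. Diestel, Forcing finite minors in sparse infinite graphs by large-degree assumptions, *Electron. J. Combin.* **22** (2015), #P1.43. Results are numbered here as in arXiv:1209.5318, version of September 2012.

[2] R. Diestel, *Graph Theory*, 4th edition, Springer.

[3] D. König, Über eine Schlussweise aus dem Endlichen ins Unendliche, *Acta Sci. Math. (Szeged)* **3** (1927), 121–130.

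[4] M. Stein, Extremal infinite graph theory, *Discrete Math.* **311** (2011), 1472–1496.

[5] M. Stein and J. Zamora, Forcing large complete minors in infinite graphs, arXiv:1102.0552 (2011).
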